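\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qu}[thm]{Question}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\Ptt}{\mathrm{P}_{\mathrm{tt}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\on}{on}

\begin{document}

\title{The sets efficiently reducible to the plain random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random strings, plain Kolmogorov complexity, polynomial-time
reductions, truth-table reductions}

\begin{abstract}
We determine which languages are polynomial-time Turing reducible to the set
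of random strings for plain Kolmogorov complexity, whatever the universal
machine. They are exactly the sets that can be computed from the halting
problem, with no time bound, by queries of logarithmic length.
Nondeterministic reductions give the same class. In particular, every
computable set is so reducible, and so are some Turing complete c.e.\ sets.
This refutes a conjecture of Allender, Friedman and Gasarch, which predicted
an upper bound of EXPSPACE. We also refute the truth-table half of their
conjecture. Finally, we show that Kummer's truth-table completeness theorem
holds in exponential time for every universal machine, and that exponential
time is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The incompressible strings form a noncomputable set, and a line of work in
complexity theory asks what an efficient algorithm gains from having this set
as an oracle. There is one such set $R_{C_U}$ for each universal machine $U$
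for plain complexity, and one such set $R_{K_U}$ for each universal
prefix-free machine. (Definitions are in Section~\ref{sec:background}.) All of
them are useful oracles.

\begin{thm}[Buhrman, Fortnow, Kouck\'y and Loff~\cite{BFKL};
Hirahara~\cite{Hir}]
If $R$ is any of the sets $R_{C_U}$ or $R_{K_U}$, then
\begin{itemize}
\item $\BPP\subseteq\Ptt^R$,
\item $\mathrm{EXP}^{\NP}\subseteq\PP^R$.
\end{itemize}
\end{thm}

\noindent The second inclusion improved the earlier results
$\PSPACE\subseteq\PP^R$ \cite{ABKMR} and $\mathrm{NEXP}\subseteq\NP^R$
\cite{ABK}.

A machine can be designed so that its random strings carry extra information.
For example, Milovanov~\cite{Mil24} built a universal $U$ such that the halting
problem is in $\PP^{R_{C_U}}$. To isolate what is due to randomness itself,
Allender, Buhrman and Kouck\'y~\cite{ABK} proposed studying the sets that
reduce to $R_{C_U}$ for \emph{every} $U$. The prefix-free version of their
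problem has strong upper bounds.

\begin{thm}[Allender, Friedman and Gasarch~\cite{AFG}; Cai, Downey, Epstein,
Lempp and Miller~\cite{CDELM}]\label{thm:prefix}
With $U$ ranging over the universal prefix-free machines,
\begin{itemize}
\item $\bigcap_U\Ptt^{R_{K_U}}\subseteq\PSPACE$,
\item $\bigcap_U\NP^{R_{K_U}}\subseteq\EXPSPACE$.
\end{itemize}
\end{thm}

\noindent These bounds were proved in~\cite{AFG} for the computable members of
the two classes, and it was shown in~\cite{CDELM} that there are no other
members. The same bounds were expected for plain complexity.

\begin{conj}[Allender, Friedman and Gasarch~\cite{AFG}; see
{\cite[Section~1]{CDELM}}]\label{conj}
Every computable set in $\bigcap_U\Ptt^{R_{C_U}}$ is in $\PSPACE$, and every
computable set in $\bigcap_U\NP^{R_{C_U}}$ is in $\EXPSPACE$.
\end{conj}

Hirahara and Kawamura~\cite{HK} proved a time-bounded analogue of the first
statement. Recently, answering a question of Allender,
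Milovanov~\cite{Mil26} showed that the halting problem is not in
$\bigcap_U\PP^{R_{C_U}}$. His result holds even for the stronger oracle
$\{\langle x,k\rangle\mid C_U(x)\le k\}$.

We show that both halves of Conjecture~\ref{conj} are false, and we identify
the classes for Turing and nondeterministic reductions exactly.

\begin{thm}\label{thm:main}
The following are equivalent for a set $X$ of strings.
\begin{enumerate}
\item $X\in\PP^{R_{C_U}}$ for every universal machine $U$.
\item $X\in\NP^{R_{C_U}}$ for every universal machine $U$.
\item $X$ has a computable approximation $\{X_s\}_{s\in\omega}$ in which the
set $X_s\cap\bits^n$ changes at most $\poly(n)$ times.
\item $X$ is computable from the halting problem by an algorithm whose queries
on inputs of length $n$ have length $O(\log n)$.
\end{enumerate}
\end{thm}

There is no time bound in (3) or (4). So \emph{every computable set is in
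$\PP^{R_{C_U}}$ for every $U$}, and so is every sparse c.e.\ set. By
Theorem~\ref{thm:prefix}, both statements fail for prefix-free complexity.
Nonadaptive reductions are weaker, but they too reach sets of arbitrarily high
complexity.

\begin{thm}\label{thm:tt}
The class $\bigcap_U\Ptt^{R_{C_U}}$ contains every computable set in
$\PP/\poly$, and it contains a Turing complete c.e.\ set. It is contained in
$\PSPACE/\poly$.
\end{thm}

\noindent Every tally set (subset of $\{1\}^*$) is in $\PP/\poly$, and there
are computable tally sets outside $\PSPACE$. Thus Theorem~\ref{thm:tt} refutes
the first half of the conjecture.

Our starting point is the following theorem.

\begin{thm}[Kummer~\cite{Kummer}]
For every universal machine $U$, the halting problem is truth-table reducible
to $R_{C_U}$.
\end{thm}

\noindent Kummer's reduction is disjunctive, up to complementation. It was
shown in~\cite{ABK} that no computable time bound for reductions of that form
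works for all $U$. For general truth-table reductions we find that there is
such a bound, and we determine the necessary query length up to a factor
polynomial in $n$.

\begin{thm}\label{thm:kummer}
For every universal machine $U$, the halting problem is decidable in time
$2^{O(n)}$ with oracle $R_{C_U}$. It is also truth-table reducible to $R_{C_U}$
with queries of length $O(2^n)$. For some universal $U$, it is not truth-table
reducible to $R_{C_U}$ with queries of length $O(2^n/n^6)$.
\end{thm}

Section~\ref{sec:tally} contains the main new idea, a way to code any c.e.\
set into $R_{C_U}$ using a constant number of lengths per bit. In
Section~\ref{sec:lower} we use these bits as advice for a list decoder, and
obtain the implication from (3) to (1). In Section~\ref{sec:upper} we prove
the implication from (2) to (3) and the other negative results.

\subsection{Definitions and background}\label{sec:background}

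A \emph{machine} is a partial computable function $M$ from binary strings to
binary strings, and $C_M(x)=\min\{|p|\mid M(p)=x\}$. A machine $U$ is
\emph{universal} if $C_U\le C_M+O(1)$ for every machine $M$. We put
\[
R_{C_U}=\{x\mid C_U(x)\ge|x|\}.
\]
The complement of this set is c.e. Restricting to machines with prefix-free
domain gives $K_U$ and $R_{K_U}$, which we will not need again.

Fix a machine $V$ such that for every machine $M$ there is a string $\rho$
with $V(\rho p)=M(p)$ for all $p$. The \emph{halting problem} $H$ is the domain
of $V$. Some authors require this stronger property of every universal
machine. The machines we build will have it, so our theorems hold under either
convention.

Logarithms are in base~2. The \emph{density} of a set $E$ at length $\ell$ is
$\mu_\ell(E)=2^{-\ell}|E\cap\bits^\ell|$. A \emph{tt-reduction} computes from
its input a finite list of queries and a truth table to be applied to the
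answers. In a \emph{partial} tt-reduction, this computation may diverge. The
class $\Ptt^R$ consists of the sets decidable in polynomial time with
nonadaptive queries to~$R$.

A \emph{computable approximation} of $X$ is a uniformly computable sequence of
sets $X_s$ converging pointwise to $X$. A \emph{change at length $n$} is a
stage $s$ with $X_s\cap\bits^n\ne X_{s+1}\cap\bits^n$. A single change may
affect any number of strings.

\begin{lem}\label{lem:34}
Conditions \textup{(3)} and \textup{(4)} of Theorem~\ref{thm:main} are
equivalent.
\end{lem}

\begin{proof}
Assume (3). Whether there are at least $j$ changes at length $n$ is a query to
$H$ of length $O(\log n+\log j)$. So we can find the number of changes and wait
for the last one.

Assume (4), with queries of length at most $k=c\lceil\log(n+2)\rceil$. At stage
$s$, run the algorithm for $s$ steps on all inputs of length $n$, using as
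oracle the part of $H\cap\bits^{\le k}$ enumerated so far. Update the
approximation at length $n$ if all these runs halt. At most $2^{k+1}$ oracles
occur, and each causes at most one change.
\end{proof}

The next lemma collects the standard facts through which we use universality.

\begin{lem}\label{lem:compress}
Let $U$ be universal and $R=R_{C_U}$.
\begin{enumerate}
\item[(a)] There is a constant $\alpha=2^{-c}$ such that
$\mu_\ell(R)\ge\alpha$ for all $\ell$.
\item[(b)] If the sets $E_d$ are uniformly c.e.\ and
$\mu_\ell(E_d)\le2^{-d}$ for all $\ell$ and $d$, then $E_d\cap R=\emptyset$ for
all large $d$.
\item[(c)] If $E$ is c.e.\ and $\lim_\ell\mu_\ell(E)=0$, then $E\cap R$ is
finite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $c\ge1$ with $C_U(y)<|y|+c$ for all $y$. There are fewer than
$2^\ell$ descriptions of length less than $\ell$, so some string of length
$\ell$ is random. If $\ell\ge c$, then at least $2^{\ell-c}$ of these
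descriptions are used for strings of length $\ell-c$, so at least
$2^{\ell-c}$ strings of length $\ell$ are random.

(b) Describe a string of length $\ell$ in $E_d$ by a self-delimiting code for
$d$, followed by its position in the enumeration of $E_d\cap\bits^\ell$ written
with exactly $\ell-d$ bits. Its complexity is at most
$\ell-d+2\log d+O(1)$.

(c) Apply (b), letting $E_d$ consist of the first
$\lfloor2^{\ell-d}\rfloor$ strings of each length $\ell$ to enter $E$.
\end{proof}

We will also use probabilistic algorithms freely. The following lemma is
known. We include a proof, which uses the expander argument of Buhrman,
Fortnow, Newman and Vereshchagin~\cite{BFNV}.

\begin{lem}[Allender, Buhrman, Kouck\'y, van Melkebeek and
Ronneburger~\cite{ABKMR}]\label{lem:bpp}
If $U$ is universal and $R=R_{C_U}$, then $\BPP^R=\PP^R$.
\end{lem}

\begin{proof}
There are bounded-degree graphs on $\bits^\ell$, for even $\ell$, with
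neighbors computable in polynomial time, in which any set of at most half the
vertices grows by a fixed factor greater than~1 when its neighbors are
added~\cite{GG,HLW}. So there is a constant $c$ such that, for $d\ge1$, a set
of density at least $\alpha$ and a set of density greater than $2^{-d}$ are at
distance at most $cd$. Let $E_d$ consist of the strings $z$ of even length such
that no string within distance $cd$ of $z$ has a two-bit extension in $R$. The
strings with such an extension have density at least $\alpha$, so
$\mu_\ell(E_d)\le2^{-d}$. Fix $d$ with $E_d\cap R=\emptyset$. From a member of
$R$ of even length $\ell$, we can now find one of length $\ell+2$ with $O(1)$
queries. Starting from the empty string, we can find a member of $R$ of any
even length $r$ in time $\poly(r)$.

Take a $\BPP^R$ algorithm whose queries have length at most $m=m(n)\ge n$. By
repetition, reduce its error to $2^{-5m}$, using an even number $r\ge5m$ of
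coins. A sequence of coins on which it errs is described by the input, the
number of nonrandom strings of length at most $m$, and an index of $r-5m$
bits. Its complexity is at most $2n+m+(r-5m)+O(1)$, which is less than $r$ for
large $n$. So any member of $R$ of length $r$ can serve as the coins.
\end{proof}

\section{Every tally c.e.\ set is efficiently reducible to every $R_{C_U}$}
\label{sec:tally}

In this section and the next, $U$ is an arbitrary universal machine,
$R=R_{C_U}$, and $N$ is the complement of $R$.

\begin{thm}\label{thm:tally}
Let $A\subseteq\omega$ be c.e. There are a constant $c$ and a polynomial-time
algorithm that decides whether $t\in A$, given any list of approximations to
within $1/c$ of the numbers $\mu_\ell(R)$ for $\ell<c(t+1)$. Consequently
$\{1^t\mid t\in A\}\in\PP^R$.
\end{thm}

As in Kummer's proof, we divide the possible densities of $N$ into a constant
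number $k$ of bands, and we call the number of the band the \emph{height} of a
length. By Lemma~\ref{lem:compress}, we can afford to raise each length once,
by one band. The machine $U$ is our opponent. He may raise any length at any
time, but no height can exceed $k$.

Suppose that we want to store $w$ bits, each of which may be turned on once.
Take a block of lengths and split it into $w$ parts. To turn on a bit, we
bring all lengths in its part up to height~1. If the opponent turns on a bit
that should be off, then he has raised a whole part that we have never
touched. We move into that part, split it into $w$ smaller parts, and start
again one band higher. This can happen at most $k$ times. In the end all $w$
bits are stored correctly, and they can be read by anyone who knows the
sequence of parts into which we moved. We call this sequence the \emph{key} of
the block.

The key has only about $k\log w$ bits, which is less than $w$ when $w$ is
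large. Moreover, it is only ever extended, so its own bits are turned on at
most once. We can therefore store the key of each block in the preceding
block, and still have room for one bit of $A$. Only the key of the first block
has to be given to the reduction.

\subsection{Construction}

We enumerate a set $E_d$, uniformly in a parameter $d$. Let $k=2^{d+1}$, choose
$w=2^u$ with $w\ge1+k(u+1)$, and let $I=\{0,\dots,w-1\}$. A \emph{key} is a
sequence $\kappa\in I^{\le k}$.

Reserve $k$ disjoint groups of $u+1$ elements in $I\setminus\{0\}$, and define
$\code(\kappa)\subseteq I\setminus\{0\}$ as follows. For $j<|\kappa|$, its
characteristic string on the $j$th group is a 1 followed by the $u$ binary
digits of $\kappa(j)$. It has no other elements. Thus $\code(\kappa)$
determines $\kappa$, and it grows when $\kappa$ is extended.

Divide the lengths $\ell\ge d+1$ into consecutive blocks $B_0,B_1,\dots$ of
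size $w^k$. Name the lengths in each block by the sequences in $I^k$, and let
$B_t(\kappa)$ be the set of lengths in $B_t$ whose names extend~$\kappa$.

At any moment, let $\nu(\ell)$ be the density at length $\ell$ of the strings
enumerated so far into $N\cup E_d$. The \emph{height} of $\ell$ is
$h(\ell)=\lfloor k\nu(\ell)\rfloor$. To \emph{raise} a length of height less
than $k$ is to enumerate into $E_d$ just enough new strings of that length to
increase its height by one.

Each block has a current key $\kappa_t$, initially empty. The \emph{message}
$M_t$ is the set $\code(\kappa_{t+1})$, together with the element $0$ if $t$
has entered $A$. Note that $M_t$ only grows. For $|\kappa|<k$, let
\[
\on_t(\kappa)=\{i\in I\mid h(\ell)>|\kappa|\text{ for all }
\ell\in B_t(\kappa i)\}.
\]

\medskip
\emph{Stage $s$, Part 1.} Perform one more step in the enumerations of $N$ and
$A$. Then do the following for each $t\le s$ in turn with $|\kappa_t|<k$.
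\begin{itemize}
\item If there is an $i\in\on_t(\kappa_t)\setminus M_t$, replace $\kappa_t$ by
$\kappa_ti$ for the least such $i$.
\item Otherwise, for each $i\in M_t$, raise every $\ell\in B_t(\kappa_ti)$ with
$h(\ell)=|\kappa_t|$.
\end{itemize}

\emph{Stage $s$, Part 2.} Raise every $\ell\in B_0\cup\dots\cup B_s$ such that
$h(\ell)<k$ and
\[
\nu(\ell)\ge\frac{h(\ell)+1}{k}-\frac1{k^2}.
\]
(This will allow heights to be read from approximate densities.)

\subsection{Verification}

\begin{lem}\label{lem:once}
When $\kappa$ becomes the key of $B_t$, every length in $B_t(\kappa)$ has
height at least $|\kappa|$, and none of them has been raised in Part~1. No
length is raised twice in Part~1.
\end{lem}

\begin{proof}
The first statement is clear for the empty key. Suppose that it holds for
$\kappa$, and that $\kappa$ is replaced by $\kappa i$. The heights are as
claimed because $i\in\on_t(\kappa)$. While the key was $\kappa$, Part~1 raised
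lengths of $B_t$ only in sets $B_t(\kappa j)$ with $j\in M_t$. Since $M_t$ only
grows and still does not contain $i$, it raised none in $B_t(\kappa i)$.

Now suppose that Part~1 raises $\ell\in B_t$ while the key is $\kappa$. From
then on $h(\ell)>|\kappa|$, so it does not raise $\ell$ again under this key.
By the first statement, $\ell\notin B_t(\kappa')$ for every later key
$\kappa'$.
\end{proof}

At each length, Part~1 therefore adds density at most $1/k$ to $E_d$. Part~2
adds density at most $1/k^2$, at most $k$ times. Hence
$\mu_\ell(E_d)\le2/k=2^{-d}$. By Lemma~\ref{lem:compress}(b), we can fix $d$
with $E_d\subseteq N$.

Each of $\nu(\ell)$, $h(\ell)$, $\kappa_t$ and $M_t$ changes finitely often.
From now on these symbols denote the final values. Since $E_d\subseteq N$, we
have $\nu(\ell)=1-\mu_\ell(R)<1$. So all heights are less than $k$, and
$|\kappa_t|<k$ for all $t$ by Lemma~\ref{lem:once}.

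\begin{lem}\label{lem:read}
For every $t$ we have $\on_t(\kappa_t)=M_t$, and for every $\ell\in B_t$ we have
\[
\frac{h(\ell)}k\le\nu(\ell)<\frac{h(\ell)+1}{k}-\frac1{k^2}.
\]
\end{lem}

\begin{proof}
Consider a stage $s\ge t$ before which $\kappa_t$, $M_t$ and the densities in
$B_t$ have reached their final values. The key is not extended at stage $s$,
so $\on_t(\kappa_t)\subseteq M_t$. All lengths in $B_t(\kappa_t)$ have height
at least $|\kappa_t|$ and Part~1 raises none of them, so
$M_t\subseteq\on_t(\kappa_t)$. The inequality holds because Part~2 does not
raise~$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tally}]
If $|\nu'-\nu(\ell)|\le1/(2k^2)$, then
$h(\ell)=\lfloor k\nu'+1/(2k)\rfloor$ by Lemma~\ref{lem:read}. So for $c$ large
enough, the given list determines all heights in $B_0,\dots,B_t$. The algorithm
has $d$ and $\kappa_0$ built in. From $\kappa_j$ and the heights in $B_j$ it
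computes $\on_j(\kappa_j)=M_j$, and hence $\kappa_{j+1}$. On reaching $M_t$, it
accepts if and only if $0\in M_t$.

With oracle $R$, a list that is correct with probability at least $2/3$ is
obtained by sampling $O(\log(t+2))$ strings of each length. So
$\{1^t\mid t\in A\}$ is in $\BPP^R=\PP^R$.
\end{proof}

\section{Every set with few changes is efficiently reducible to every
$R_{C_U}$}\label{sec:lower}

\begin{thm}\label{thm:lower}
If $X$ has a computable approximation with $\poly(n)$ changes at length $n$,
then $X\in\PP^R$.
\end{thm}

Theorem~\ref{thm:tally} lets us pass polynomially many bits to the reduction,
and revise them polynomially often. We now have to pass the $2^n$ bits of
$X\cap\bits^n$. We do this by compressing strings that encode the graph of a
polynomial extending $X\cap\bits^n$. The opponent can imitate us with other
polynomials, so the reduction needs advice to tell which one is ours.

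It is known that polynomial advice suffices to decide any c.e.\ set with
oracle $R$ \cite{ABKMR}, and local list decoding was used with this oracle
in~\cite{Hir}. What we need in addition is advice that is \emph{seldom
revised}, although exponentially many relevant strings enter $N$. Our decoder
follows Sudan, Trevisan and Vadhan~\cite{STV}, and it looks only at uniformly
distributed points. Because of this, the opponent must make substantial
progress in order to spoil a piece of advice.

\subsection{Marking a set of points}

Let $\alpha$ be as in Lemma~\ref{lem:compress}. Let $\Lambda\le q$ be powers
of~2, and let $\F$ be the field with $q$ elements, identified with
$\bits^{\log q}$. Its arithmetic tables can be found in time $\poly(q)$. Let
$J$ consist of the first $q/\Lambda$ elements of $\F$. We view a pair
$(a,b)\in\F^k\times\F^k$ as a string of length $\ell=2k\log q$. For
$G\subseteq\F^k$, let
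\[
G^*=\{(a,b)\mid a+jb\in G\text{ for some }j\in J\}.
\]
We will mark $G$ by compressing $G^*$. For a set $T$ of strings and
$u\in\F^k$, let
\[
\rho_T(u)=\Pr_{b\in\F^k,\;j\in J}[(u-jb,b)\in T],\qquad
S(T)=\{u\in\F^k\mid\rho_T(u)<\alpha/2\}.
\]
If $G^*\cap T=\emptyset$, then $\rho_T$ vanishes on $G$. So $S(R)$ is the set
of points that appear to be marked. Note that $S(T)$ grows as $T$ shrinks.

\begin{lem}\label{lem:mark}
If $|G|=q^{k-1}$, then $\mu_\ell(G^*)\le1/\Lambda$. If
$\mu_\ell(T)\ge\alpha$, then $|S(T)|\le Lq^{k-1}$, where
$L=4\Lambda/\alpha^2$.
\end{lem}

\begin{proof}
For random $(a,b)$, the points $a+jb$ with $j\in J$ are uniform and pairwise
independent. The first statement follows by a union bound.

For the second, let $\sigma=|S(T)|/q^k$, and let $Y(a,b)$ be the fraction of
$j\in J$ with $a+jb\in S(T)$. Then $Y$ has mean $\sigma$ and variance at most
$\sigma/|J|$. Also
$\mathbb E[Y\mathbf 1_T]=\mathbb E_u[\mathbf 1_{S(T)}(u)\rho_T(u)]
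\le\sigma\alpha/2$. By the Cauchy--Schwarz inequality,
\[
\sigma\alpha/2\le\mathbb E[(\sigma-Y)\mathbf 1_T]\le\sqrt{\sigma/|J|}.
\]
Hence $\sigma\le4/(\alpha^2|J|)=L/q$.
\end{proof}

\begin{lem}[Sudan~\cite{Sudan}]\label{lem:sudan}
Let $B,D\ge1$ be integers with $q\ge100BD$, and let $Z\subseteq\F^2$ have at
most $Bq$ elements. Then fewer than $2B$ polynomials of degree at most $D$ have
at least $q-2$ points of their graph in $Z$, and they can be listed in time
$\poly(q)$.
\end{lem}

\begin{proof}
The graphs of $2B$ such polynomials would cover at least
$2B(q-2)-\binom{2B}2D>Bq$ points of $Z$. To list them, solve a linear system
for a nonzero polynomial $W(\tau,v)$ vanishing on $Z$, of degree at most $q/2$
in $\tau$ and at most $2B$ in $v$. For each $g$ on the list, $W(\tau,g(\tau))$
has at least $q-2$ roots and degree at most $q/2+2BD<q-2$. So $v-g(\tau)$
divides $W$, and $W$ can be factored in time $\poly(q)$ \cite{Lenstra}.
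\end{proof}

\subsection{Construction}

Let $p$ be a nondecreasing polynomial such that there are fewer than $p(n)$
changes at length $n$. We describe the construction for one $n\ge1$. The
constructions for all $n$ are dovetailed and enumerate a single set $E$.

Let $\Lambda$ be the least power of 2 with $\Lambda\ge np(n)$. Let
$L=4\Lambda/\alpha^2$ and $B=40L$, and let $q$ be the least power of 2 with
$q\ge200Bn$. All these numbers are polynomially bounded in $n$. We take
$k=n+1$, so the length $\ell=2(n+1)\log q$ is strictly increasing in $n$.

Let $P_s\colon\F^n\to\F$ be the multilinear polynomial that agrees with the
characteristic function of $X_s$ on $\bits^n$, and let $G_s\subseteq\F^{n+1}$
be its graph. Let $R_s\supseteq R$ be the set of strings that have not entered
$N$ by stage $s$, and let $S_s=S(R_s)$. The sets $S_s$ increase to $S(R)$, and
$|S_s|\le Lq^n$ by Lemma~\ref{lem:mark}.

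Fix $x\in\bits^n$. A \emph{trial} is a triple $(y,\theta,z)$ with
$y,z\in\F^n$ and $\theta\in\F\setminus\{0\}$. It determines the curve
\[
\gamma(\tau)=x+\frac\tau\theta(y-x)+\tau(\tau-\theta)z,
\]
which satisfies $\gamma(0)=x$ and $\gamma(\theta)=y$, and the set
\[
Z_s=\{(\tau,v)\in\F^2\mid\tau\notin\{0,\theta\}\text{ and }
(\gamma(\tau),v)\in S_s\}.
\]
The trial is \emph{bad for $x$ at stage $s$} if either
\begin{itemize}
\item $|Z_s|>Bq$, or
\item some polynomial $g\ne P_s\circ\gamma$ of degree at most $2n$ satisfies
$g(\theta)=P_s(y)$ and $(\tau,g(\tau))\in Z_s$ for all
$\tau\notin\{0,\theta\}$.
\end{itemize}
The \emph{error} of a tuple $(y_1,\dots,y_{200n})$ at stage $s$ is the maximum,
over $x\in\bits^n$, of the probability that $(y_i,\theta,z)$ is bad for $x$,
where $i$, $\theta$ and $z$ are uniform.

\medskip
\emph{Stage $s$.} Enumerate $G_s^*$ into $E$. Check whether
\begin{enumerate}
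\item[(i)] $s=0$ or $P_s\ne P_{s-1}$, or
\item[(ii)] (i) fails, and the current tuple has error greater than $1/5$.
\end{enumerate}
In either case, make the first tuple with error at most $1/10$ the current
tuple, and \emph{issue} the list of its pairs $(y_i,P_s(y_i))$ as new advice
for length~$n$.

\subsection{Verification}

\begin{lem}
At every stage there is a tuple with error at most $1/10$.
\end{lem}

\begin{proof}
Fix $x$ and choose a trial uniformly. For each $\theta$, the map
$(y,z)\mapsto\gamma$ is a bijection onto the curves of degree at most 2 with
$\gamma(0)=x$. So $\gamma$ is uniform among these curves and is independent
of~$\theta$. The set
\[
Z^+=\{(\tau,v)\mid\tau\ne0\text{ and }(\gamma(\tau),v)\in S_s\}\supseteq Z_s
\]
depends only on $\gamma$, and its expected size is at most $Lq$. So
$|Z^+|>Bq$ with probability at most $1/40$.

Fix $\gamma$ with $|Z^+|\le Bq$. By Lemma~\ref{lem:sudan}, fewer than $2B$
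polynomials of degree at most $2n$ have at least $q-2$ points in $Z^+$. Each of
them other than $P_s\circ\gamma$ agrees with $P_s\circ\gamma$ on at most $2n$
arguments. The probability that $\theta$ is one of these arguments is at most
$4Bn/(q-1)\le1/40$. So the trial is bad with probability at most $1/20$.

Now choose the $y_i$ independently. By Hoeffding's inequality, the probability
that more than $1/10$ of the trials $(y_i,\theta,z)$ are bad for $x$ is at most
$\exp(-2\cdot200n/20^2)<2^{-n}$. A union bound over $x$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:advice}
Advice for length $n$ is issued at most $p(n)+10qL$ times.
\end{lem}

\begin{proof}
Case (i) occurs at most $p(n)$ times. Suppose that case (ii) occurs at stage
$s'$, and that advice was last issued at stage $s$. Then $P_s=P_{s'}$, so a
trial can have become bad only if $Z_s\ne Z_{s'}$. For some $x$, this happens
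with probability greater than $1/10$.

For fixed $y_i$, $\theta$ and $\tau\notin\{0,\theta\}$, the point
$\gamma(\tau)$ is uniform in $\F^n$, because $z$ is. So the probability that
$Z_s\ne Z_{s'}$ is at most $q\,|S_{s'}\setminus S_s|/q^n$. It follows that
$|S_{s'}\setminus S_s|>q^{n-1}/10$. Since $|S(R)|\le Lq^n$, case (ii) occurs at
most $10qL$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Code triples by numbers using the Cantor pairing function, which is
polynomially bounded. When the $j$th advice string for length $n$ is issued,
enumerate $\langle n,j,0\rangle$ into a set $A$, along with
$\langle n,j,i\rangle$ for each $i\ge1$ such that its $i$th bit is~1. By
Lemma~\ref{lem:advice} and Theorem~\ref{thm:tally}, the final advice for length
$n$ can be computed in time $\poly(n)$ with oracle~$R$.

At the length assigned to $n$, the density of $E$ is at most
$p(n)/\Lambda\le1/n$. So $E\cap R$ is finite by Lemma~\ref{lem:compress}(c).
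Let $P$, $G$ and $Z$ denote the final values of $P_s$, $G_s$ and $Z_s$.
Ignoring finitely many inputs, we may assume that $\rho_R$ vanishes on $G$.

On input $x\in\bits^n$, compute the final advice and pick a random trial
$(y_i,\theta,z)$. With probability at least $4/5$, it is not bad for $x$ in the
limit. For each $\tau\notin\{0,\theta\}$ and $v\in\F$, let
$u=(\gamma(\tau),v)$ and query $\lceil(2/\alpha)\ln(10q^2)\rceil$ independent
random strings of the form $(u-jb,b)$. Put $(\tau,v)$ into a set $Z'$ if none
of them is in~$R$. Then $Z'$ contains $(\tau,P(\gamma(\tau)))$ for all
$\tau\notin\{0,\theta\}$, and $Z'\subseteq Z$ with probability at least $9/10$.

If $|Z'|\le Bq$, use Lemma~\ref{lem:sudan} to look for a polynomial $g$ of
degree at most $2n$ that has $q-2$ points in $Z'$ and satisfies
$g(\theta)=P(y_i)$. The value $P(y_i)$ is part of the advice. Accept if there
is such a $g$ with $g(0)=1$. With probability at least $7/10$, the search is
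carried out and $P\circ\gamma$ is the only polynomial found. Its value at $0$
is $P(x)=X(x)$. Hence $X\in\BPP^R=\PP^R$.
\end{proof}

\subsection{Nonadaptive reductions}

A nonadaptive reduction can ask about all strings of length $O(\log n)$ at
once. This suffices for the positive part of Theorem~\ref{thm:tt}.

\begin{thm}\label{thm:ttlower}
The class $\Ptt^R$ contains $\{x\mid\lfloor\log(|x|+1)\rfloor\in A\}$ for every
c.e.\ set $A$, and it contains every computable set in $\PP/\poly$.
\end{thm}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm:tally}.

Let $X\in\PP/\poly$ be computable. Smallest circuits for $X$ can be found by
exhaustive search. So there are $c\ge1$ and a computable sequence of strings
$a_t$, of length $D_t=2^{c(t+1)}$, such that $a_t$ encodes circuits for $X$ at
all input lengths up to $2^t$.

Given $d$, let $\Lambda=2^d$, $L=4\Lambda/\alpha^2$ and $k=2$. For each $t$,
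work over the field of size $q_t=128LD_t$. Let $g_t$ be the polynomial whose
coefficients are the bits of $a_t$, and let $G_t$ be its graph. The sets
$G_t^*$ lie at the distinct lengths $4\log q_t$, so their union $E_d$ has
density at most $2^{-d}$ at every length. Fix $d$ with $E_d\cap R=\emptyset$.

Consider the lexicographically ordered list of polynomials of degree at most
$D_t$ whose graphs are contained in $S(R)$. It includes $g_t$. By
Lemmas~\ref{lem:mark} and~\ref{lem:sudan}, it has fewer than $2L$ members, and
it can be computed in time $2^{O(t)}$ from the strings of length $4\log q_t$
in~$R$. Since $S(R)$ is c.e.\ uniformly in $t$, the set
\[
A=\{2Lt+j\mid j<2L\text{, and more than $j$ members of the list precede }g_t\}
\]
is c.e. Now $L$ is a constant. So by Theorem~\ref{thm:tally}, the position of
$g_t$ in the list can be computed in time $2^{O(t)}$ from the strings of length
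$O(t)$ in $R$. This gives $a_t$. On inputs of length $n\ge1$, take
$t=\lceil\log n\rceil$.
\end{proof}

\section{No other set is efficiently reducible to every $R_{C_U}$}
\label{sec:upper}

In Section~\ref{sec:tally} we spent a constant number of lengths on each bit
that may change. We now show that this is optimal up to logarithmic factors.

\begin{thm}\label{thm:upper}
Fix an effective list of partial tt-reductions. Suppose that for every
universal machine $U$, some total reduction on the list reduces $X$ to
$R_{C_U}$.
\begin{enumerate}
\item[(a)] There are two total reductions on the list such that $X$ has a
computable approximation with $O(m(n)\log^3m(n))$ changes at length $n$. Here
$m(n)$ is the maximum of $21$ and the lengths of their queries on inputs of
length~$n$.
\item[(b)] If the list consists of polynomial-time nonadaptive reductions,
then $X\in\PSPACE/\poly$.
\end{enumerate}
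\end{thm}

We build two machines $U_0$ and $U_1$. Our opponent enumerates the set
\[
O=\{z\mid C_V(z)<|z|-20\},
\]
which has density less than $2^{-20}$ at each length and contains no string of
length less than $21$. We enumerate sets $E_0$ and $E_1$ of strings of length
at least $21$. Let $U_j(0^{20}p)=V(p)$. Let $U_j(1p)$ be the $p$th string of
length $|p|+2$ to enter $E_j$, where $p$ is read as a number and we count
from~0. Both machines are universal. Provided that $\mu_\ell(E_j)\le1/4$ for
all $\ell$, the set $R_j=R_{C_{U_j}}$ is the complement of $O\cup E_j$.

Let $(\Psi_{e,0},\Psi_{e,1})_{e\in\omega}$ enumerate the pairs from our list.
We try to meet the requirements
\[
\mathcal R_e\colon\quad\neg\bigl(\Psi_{e,0}^{R_0}=\Psi_{e,1}^{R_1}=X\bigr).
\]
By hypothesis some requirement will fail, and the first one that fails will
give the approximation.

The use of games to force the value of a tt-reduction goes back to
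Muchnik~\cite{MP}. From Cai, Downey, Epstein, Lempp and Miller~\cite{CDELM} we
take the ideas of forcing different machines to disagree and of repeatedly
halving the stake. Evaluating a game in polynomial space is the method
of~\cite{AFG}. Milovanov~\cite{Mil26} also uses games with prices for plain
complexity, though his prices are obtained quite differently.

The difficulty with plain complexity is that each length has its own budget.
The opponent could move at many different lengths and make us answer every
time at the same one. To prevent this, we raise the price of a length when we
use it and lower the price when he does. Exponential prices of this kind are
familiar from online load balancing~\cite{AAFPW}.

\subsection{Games}

A \emph{board} is a finite set $B$ with a positive rational price $\pi(z)$ for
each $z\in B$. A \emph{position} is a subset of $B$. Let $f$ be a function from
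positions to $\bits$, and consider the following game, starting from a
position $Q$. We open by adding a set of elements to the position. The opponent
then names distinct elements of $B$, one at a time. Each is added to the
position, if it is not already there, and after each we reply by adding a set.
Our moves may be empty. He pays for the elements he names and we pay for those
we add.

A value $v$ is \emph{$(a,b)$-forcible for $f$ at $Q$} if we have a strategy
with the following property: as long as the opponent has paid at most $b$,
after each of our moves we have paid at most $a$ and $f$ has value $v$. The
game is finite, so we can decide whether there is such a strategy, and find
one if there is.

\begin{lem}\label{lem:det}
For every $\sigma>0$, some value is $(\sigma,\sigma)$-forcible for $f$ at $Q$.
\end{lem}

\begin{proof}
Consider the following \emph{auxiliary game} between players 0 and 1, each with
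budget $\sigma$. At a position $Q'$, player $1-f(Q')$ must add a set that he
can afford and that changes the value of $f$. He loses if he cannot. This game
is finite, so some player $v$ has a winning strategy from~$Q$.

To force $v$, we pass whenever $f$ has value $v$. Otherwise we move as player
$v$ would. Here we treat the elements that the opponent has added since our
last nonempty move, or since the start, as one move of player $1-v$.
\end{proof}

Now let $f_0$ and $f_1$ be two such functions on the same board. We say that
$(\pi,Q_0,Q_1)$ is \emph{$\epsilon$-unstable} if there are a \emph{stake}
$\sigma\in\{\epsilon,\epsilon/2,\epsilon/4,\dots\}$ and a value $v$ such that
$v$ is $(6\sigma,\sigma)$-forcible for $f_0$ at $Q_0$, and $1-v$ is
$(6\sigma,\sigma)$-forcible for $f_1$ at $Q_1$. Otherwise it is
\emph{$\epsilon$-stable}. When $6\sigma$ is less than every price, the current
value is the one and only forcible value. So stability is decidable.

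\begin{lem}\label{lem:stable}
Let $(\pi,Q_0,Q_1)$ be $\epsilon$-stable.
\begin{enumerate}
\item[(a)] For every stake $\sigma$, the only value that is
$(6\sigma,\sigma)$-forcible for $f_0$ at $Q_0$ is $f_0(Q_0)$.
\item[(b)] Let $(\pi',Q_0',Q_1')$ also be $\epsilon$-stable, where
$\pi/2\le\pi'\le2\pi$, $Q_0\subseteq Q_0'$, and $Q_0'\setminus Q_0$ has total
$\pi$-price at most $\epsilon$. Then $f_0(Q_0')=f_0(Q_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:det}, some value is $(6\sigma,\sigma)$-forcible on each
side. By stability, there is exactly one on each side, and it is the same value
$v_\sigma$. A $(\sigma,\sigma)$-forcible value is both
$(6\sigma,\sigma)$-forcible and $(3\sigma,\sigma/2)$-forcible, so
$v_\sigma=v_{\sigma/2}$. For small $\sigma$ we have $v_\sigma=f_0(Q_0)$.

(b) By (a) and Lemma~\ref{lem:det}, the value $v=f_0(Q_0')$ is
$(\epsilon,\epsilon)$-forcible at $Q_0'$ with prices $\pi'$. With prices $\pi$,
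the same strategy shows that $v$ is $(2\epsilon,\epsilon/2)$-forcible at
$Q_0'$. Adding $Q_0'\setminus Q_0$ to our opening move, we see that $v$ is
$(3\epsilon,\epsilon/2)$-forcible at $Q_0$. Now apply (a) with
$\sigma=\epsilon/2$.
\end{proof}

\subsection{Prices}

For $\ell\ge21$, let
\[
\eta_\ell=100\lceil\log\ell\rceil,\qquad
\beta_\ell=\eta_\ell2^{-\ell},\qquad
\varphi_\ell=\frac1{\ell\,\eta_\ell^3}.
\]
Then $100\beta_\ell\le1$, the sequence $\varphi_\ell$ is decreasing, and
$\sum_\ell\varphi_\ell\eta_\ell<10^{-4}$.

Each length has a \emph{debt} $u_\ell$, initially 0. Each enumeration of a
string of length $\ell$ into $E_0$ or $E_1$ increases $u_\ell$ by~1. Each
enumeration of such a string into $O$ replaces $u_\ell$ by
$\max(0,u_\ell-100)$. Enumerations take place one at a time. The current price
of a string of length $\ell$ is
\[
\pi_\ell=\varphi_\ell\beta_\ell(1+\beta_\ell)^{u_\ell}.
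\]
The \emph{charge} of an enumeration is the price of the string just before it
is enumerated.

\begin{lem}\label{lem:slow}
Let $m\ge21$, and let $\pi$ be the prices at some moment. As long as the later
enumerations of strings of length at most $m$ have total $\pi$-price at most
$\varphi_m/200$, the price of each length $\ell\le m$ stays between
$\pi_\ell/2$ and $2\pi_\ell$.
\end{lem}

\begin{proof}
If there have been $r$ enumerations at length $\ell$, then
$r\varphi_\ell\beta_\ell\le\varphi_m/200\le\varphi_\ell/200$. So $u_\ell$ has
moved by at most $100r\le1/(2\beta_\ell)$, and
$(1+\beta_\ell)^{1/(2\beta_\ell)}<2$.
\end{proof}

\subsection{Construction}

Since $X$ is reducible to a co-c.e.\ set, it has a computable approximation
$\{X_s\}_{s\in\omega}$. Each requirement $\mathcal R_e$ may have a parameter
$\delta_e$, and at most one active game. To \emph{initialize} $\mathcal R_e$ is
to make $\delta_e$ undefined and cancel its game. All requirements begin
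initialized.

Suppose that $\delta_e$ is defined, and that the truth tables of $\Psi_{e,0}$
and $\Psi_{e,1}$ are defined on all inputs of length $n$. Let $m_e(n)$ be the
maximum of 21 and the lengths of the queries in these tables, and let
\[
\epsilon_e(n)=\delta_e\,\varphi_{m_e(n)}.
\]
The board of a string $x$ of length $n$ consists of all $z$ with
$21\le|z|\le m_e(n)$. Let $f_j(Q)$ be the output of $\Psi_{e,j}$ on $x$ when
the oracle is the complement of $Q$. At a given moment, let $Q_j$ be the part
of the board enumerated so far into $O\cup E_j$, and let $\pi$ be the current
prices. We call $x$ \emph{stable} for $\mathcal R_e$ if $(\pi,Q_0,Q_1)$ is
$\epsilon_e(n)$-stable.

We call $x$ \emph{eligible} for $\mathcal R_e$ at stage $s$ if
\begin{itemize}
\item $|x|\le s$, and both truth tables have converged within $s$ steps on all
$y$ with $|y|\le|x|$, and
\item for all $y$ with $|y|<|x|$ and both $j$, the reduction $\Psi_{e,j}$
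outputs $X_s(y)$ on the current complement of $O\cup E_j$.
\end{itemize}

\medskip
\emph{Stage $s$, Part 1.} The opponent enumerates the next string $z$ of the
infinite set $O$. If $z$ lies on the board of an active game, take the least
$e$ such that $\mathcal R_e$ has such a game. Initialize all $\mathcal R_i$
with $i>e$, and regard $z$ as a move in the game of $\mathcal R_e$. If the
opponent has now paid more than the stake of this game, we say that he has
\emph{overspent}, and the game ends. Otherwise, enumerate the replies of our
two strategies into $E_0$ and $E_1$, respectively.

\medskip
\emph{Stage $s$, Part 2.} Take the least $e$ for which one of the following
cases applies. Initialize all $\mathcal R_i$ with $i>e$, and then proceed
according to the case.

\emph{Case 1: $\delta_e$ is undefined.} Let $\delta_e$ be a number $2^{-i}$,
$i\ge12$, that has not been used before by any requirement. Choose it so that
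$6\delta_e<\varphi_\ell\beta_\ell$ for every length $\ell$ on the board of an
active game.

\emph{Case 2: $\delta_e$ is defined, $\mathcal R_e$ has no active game, and
some eligible $x$ is unstable.} Take the length-lexicographically least such
$x$, with a stake $\sigma$ and two strategies witnessing its instability. Start
a game for $x$, and enumerate the two opening moves into $E_0$ and $E_1$.
Payments in this game are always computed with the prices in force at its
start.

\medskip
We say that $\mathcal R_e$ \emph{acts} when it is chosen in either part.

\subsection{Verification}

\begin{lem}\label{lem:potential}
At every moment, the potential
$\Phi=\sum_\ell\varphi_\ell(1+\beta_\ell)^{u_\ell}$ is at most $1$, and the
total charge of all enumerations so far is at most $1$.
\end{lem}

\begin{proof}
We first note that while a game is active, every enumeration on its board is
one of its moves. A string of the opponent on the board either is a move or
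cancels the game. A requirement of higher priority cancels the game before
enumerating anything. A requirement of lower priority chose its parameter after
the game began, so it cannot afford any string on the board.

In a game with stake $\sigma$ and maximal length $m$, our two strategies
together pay at most $12\sigma$. The opponent pays at most $\sigma$, apart from
a possible last move by which he overspends. Since
$13\sigma\le13\cdot2^{-12}\varphi_m<\varphi_m/200$, Lemma~\ref{lem:slow} shows
that the charge of every move, including the last, is within a factor of 2 of
the payment for it. So our charge in the game is at most $24\sigma$. If the
opponent overspends, then his charge in the game is more than $\sigma/2$.

Let $a$ be our total charge so far and $b$ the opponent's. Each of his strings
is a move in at most one game. Each value of a parameter $\delta_e$ is used for
at most one game that has been cancelled or is still active, and the stake of
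that game is at most $\delta_e$. These values add up to at most $2^{-11}$.
Therefore
\[
a\le48b+24\cdot2^{-11}.
\]

Each of our enumerations increases $\Phi$ by exactly its charge. We claim that
an enumeration of the opponent with charge $\pi_\ell$ decreases $\Phi$ by at
least $50\pi_\ell-150\varphi_\ell\beta_\ell$. If $u_\ell\ge100$, the decrease is
\[
\frac{\pi_\ell}{\beta_\ell}\bigl(1-(1+\beta_\ell)^{-100}\bigr)
\ge\frac{\pi_\ell}{\beta_\ell}\cdot\frac{100\beta_\ell}{1+100\beta_\ell}
\ge50\pi_\ell.
\]
If $u_\ell<100$, then $\pi_\ell\le3\varphi_\ell\beta_\ell$, and the claim holds
because $\Phi$ does not increase. The opponent enumerates at most $2^\ell$
strings of length $\ell$, so
\[
\Phi\le\sum_\ell\varphi_\ell+a-50b+150\sum_\ell\varphi_\ell\eta_\ell
\le0.03-2b.
\]
Thus $\Phi\le1$. Since $\Phi\ge0$, we also get $b\le0.015$, and hence
$a+b\le1$.
\end{proof}

\begin{lem}
We have $\mu_\ell(E_j)\le1/4$ for all $\ell$ and $j$. Hence $R_j$ is the
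complement of $O\cup E_j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:potential},
$2^{\beta_\ell u_\ell}\le(1+\beta_\ell)^{u_\ell}\le\ell\eta_\ell^3$. Since
$\eta_\ell\ge500$, this gives
\[
2^{-\ell}u_\ell\le\frac{\log\ell+3\log\eta_\ell}{\eta_\ell}<\frac18.
\]
At any moment, the number of our enumerations at length $\ell$ is at most
$u_\ell$ plus 100 times the number of the opponent's. This is less than
$(1/8+100\cdot2^{-20})2^\ell<2^\ell/4$.
\end{proof}

By the hypothesis on $X$, some requirement is not met.

\begin{lem}\label{lem:eventually}
Let $e$ be least such that $\mathcal R_e$ is not met. Then $\delta_e$ reaches a
final value, and every string is stable for $\mathcal R_e$ from some stage on.
\end{lem}

\begin{proof}
Suppose that the requirements before $\mathcal R_i$ act finitely often. Then
$\mathcal R_i$ is initialized finitely often, and $\delta_i$ reaches a final
value. After that, a game of $\mathcal R_i$ can end only when a new string of
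$O$ appears on its board. So for each $x$, the requirement $\mathcal R_i$
starts only finitely many games for~$x$.

If $\mathcal R_i$ is met, then there is a $y$ on which one of its reductions is
undefined or differs from $X$. From some stage on, no string longer than $y$ is
eligible. So $\mathcal R_i$ starts finitely many games. Each game has finitely
many moves, so $\mathcal R_i$ acts finitely often. By induction, the previous
paragraph applies to $i=e$.

Every game that $\mathcal R_e$ starts after its last initialization must end.
Otherwise our strategies would ensure that
$\Psi_{e,0}^{R_0}(x)\ne\Psi_{e,1}^{R_1}(x)$. So there are infinitely many
stages at which $\mathcal R_e$ has no active game when Part~2 begins. Now fix
$x$. As $\mathcal R_e$ is not met, $x$ is eligible at almost all stages. The
positions and prices on its board are eventually constant. If $x$ were unstable
from then on, $\mathcal R_e$ would start infinitely many games for strings no
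longer than $x$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $e$ be as in Lemma~\ref{lem:eventually}, so that $\Psi_{e,0}$ and
$\Psi_{e,1}$ are total. We consider only stages after $\delta_e$ has settled.
Given $n$, write $m=m_e(n)$ and $\epsilon=\epsilon_e(n)$. Note that
$1/\epsilon=O(m\log^3m)$ and $\epsilon<\varphi_m/200$.

(a) Call a stage \emph{$n$-stable} if at its end all strings of length $n$ are
stable for $\mathcal R_e$. We define a new approximation, initially empty. At
each $n$-stable stage, we set its value on each $x\in\bits^n$ to the current
value $f_0(Q_0)$ for $x$. Almost all stages are $n$-stable, so this
approximation converges to $\Psi_{e,0}^{R_0}=X$.

Suppose that it changes at length $n$ between two consecutive $n$-stable
stages, and let $\pi$ be the prices at the end of the first. By
Lemmas~\ref{lem:slow} and~\ref{lem:stable}(b), the intervening enumerations of
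strings of length at most $m$ have total $\pi$-price greater than $\epsilon$.
Take the shortest initial segment of these enumerations with this property. By
Lemma~\ref{lem:slow}, each enumeration in it is charged at least half of its
$\pi$-price. So more than $\epsilon/2$ is charged between the two stages. By
Lemma~\ref{lem:potential}, there are at most $1+2/\epsilon$ changes at
length~$n$.

(b) Now $m$ and $1/\epsilon$ are polynomially bounded in $n$. Let $Q_0$ and
$\pi$ be the final position and prices on the board for length $n$. By
Lemma~\ref{lem:potential}, $\pi_\ell\le\beta_\ell\le\eta_m2^{-\ell}$ for
$\ell\le m$. So there is a $\lambda=O(\log n)$, with $\lambda\ge21$, such that
for each $x\in\bits^n$ the queries of $\Psi_{e,0}$ on $x$ that are longer than
$\lambda$ have total price at most $\epsilon$. Let $Q$ be $Q_0$ together with
these long queries.

Play the auxiliary game of Lemma~\ref{lem:det} from $Q$ with budget $\epsilon$,
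allowing only the remaining queries on the board to be added. Let $v$ be the
winner. Adding other strings does not affect $f_0$, so $v$ is
$(\epsilon,\epsilon)$-forcible at $Q$, and hence
$(2\epsilon,\epsilon)$-forcible at $Q_0$. By Lemmas~\ref{lem:eventually}
and~\ref{lem:stable}(a), $v=f_0(Q_0)=X(x)$.

This auxiliary game is played on polynomially many strings, and $f_0$ is
computable in polynomial time. So $v$ can be computed in polynomial space from
$x$, given $\epsilon$, the set $Q_0\cap\bits^{\le\lambda}$, and the prices of
the lengths up to $\lambda$. This advice depends only on $n$. It has polynomial
size, since $u_\ell\le2^\ell$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). A clocked nondeterministic polynomial-time oracle
machine gives a tt-reduction with queries of polynomial length, so (2) implies
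(3) by Theorem~\ref{thm:upper}(a). Theorem~\ref{thm:lower} shows that (3)
implies (1), and Lemma~\ref{lem:34} shows that (3) and (4) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tt}]
Combine Theorems~\ref{thm:ttlower} and~\ref{thm:upper}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Number the strings in length-lexicographic order, so that those of length $n$
receive numbers less than $2^{n+1}$. The two positive statements follow by
applying Theorem~\ref{thm:tally} to $H$.

Suppose that the last statement fails. Apply Theorem~\ref{thm:upper}(a) to a
list of all partial tt-reductions, each paired with every constant $c$ and made
to diverge where it would ask a query longer than $c2^n/(n+1)^6$. We obtain an
approximation of $H$ with $O(2^n/n^3)$ changes in total at the lengths up to
$n$. From $n$ and the exact number of these changes we can compute
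$H\cap\bits^{\le n}$, and from that the first string $z$ with $C_V(z)>n$. Thus
\[
n<C_V(z)\le2\log n+(n-3\log n)+O(1),
\]
which is false for large $n$.
\end{proof}

There are computable sets outside $\PSPACE/\poly$, so
Theorems~\ref{thm:main} and~\ref{thm:tt} show that
$\bigcap_U\Ptt^{R_{C_U}}$ is strictly smaller than $\bigcap_U\PP^{R_{C_U}}$. We
have not determined the smaller class exactly.

\begin{qu}
Which sets in $\PSPACE/\poly$ are polynomial-time truth-table reducible to
every $R_{C_U}$?
\end{qu}

\end{document}
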